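\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{{\sf B}}
\newcommand{\EE}{{\sf E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Fat slits, dispersionless KP hierarchy\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An arc with real endpoints cuts off a compact piece of the upper half
plane, called a fat slit. Zabrodin showed that the conformal map onto
its exterior, as a function of the harmonic moments, solves the Lax
equations of the dispersionless KP hierarchy. We give a short proof of
this theorem. The charge swept out by a moving arc is a simple layer,
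and the maximum principle determines its potential when only one moment
varies. This one identity gives local uniqueness, the coordinate vector
fields and the tau-function. The Lax equations then follow in a few
lines. The proof needs neither Hardy spaces nor the Green's function of
the exterior, and the corners need not be acute.
\end{abstract}

\section{Introduction}

Conformal maps depending on parameters are a source of solutions to
dispersionless integrable hierarchies. Gibbons and Tsarev \cite{GT}
discovered this for the half plane with slits. Wiegmann and Zabrodin
\cite{WZ} treated the exterior of a closed curve, whose harmonic moments
turn out to be the times of the dispersionless Toda hierarchy. The
half-plane counterpart of their result was found by Zabrodin \cite{Z09}.
It involves the dispersionless Kadomtsev--Petviashvili (dKP) hierarchy
and ``fat slits'', i.e., compact sets $\BB$ cut off from the upper half
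plane $\HH$ by an arc $\gamma$ with real endpoints. Our purpose is to
give a simpler proof of Zabrodin's theorem.

Let $z(p)=p+O(1/p)$ be the conformal map of $\HH$ onto the exterior
$\EE=\HH\setminus\BB$, let $p(z)$ be its inverse, and let
$B_k(p)=(z^k(p))_{\geq0}$ be the polynomial part of $z^k(p)$ at infinity.
With the notation $\p_k=\p/\p T_k$, the Lax equations of the dKP
hierarchy are
\begin{equation}\label{lax}
\p_k z(p)=\{B_k(p),z(p)\},\qquad
\{f,g\}=\p_pf\,\p_1g-\p_1f\,\p_pg .
\end{equation}
The times are the harmonic moments
\begin{equation}\label{T}
T_1=-\frac2\pi\int_{\BB}\im z^{-1}\,d^2z,\qquad
T_k=\frac{2}{\pi k}\int_{\EE}\im z^{-k}\,d^2z\quad(k\geq2),
\end{equation}
where the integral for $T_2$ is cut off along a large circle $|z|=R$.
We also need the interior moments and the electrostatic energy,
\begin{equation}\label{VF}
V_k=\frac2\pi\int_{\BB}\im z^k\,d^2z,\qquad
F=\frac1{\pi^2}\int_{\BB}\!\int_{\BB}g(z,\zeta)\,d^2z\,d^2\zeta,\qquad
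g(z,\zeta)=\log\left|\frac{z-\bar\zeta}{z-\zeta}\right| .
\end{equation}
The results of \cite{Z09} can be stated as follows. The precise
definitions of fat slits and their deformations are in Section 2, and a
dot denotes the derivative along a deformation.

\begin{theorem}
Let $\BB$ be a fat slit.
\begin{itemize}
\item[\rm(i)] A deformation with $\dot T_j=0$ for all $j$ has zero normal
velocity. For every $k\geq1$ there is a deformation with
$\dot T_j=\delta_{jk}$ for all $j$, and any such deformation has normal
velocity $\frac12\p_n\im B_k(p(z))$. Write $\p_k$ for the derivative
along it.
\item[\rm(ii)] The derivatives $\p_kz(p)$ exist, do not depend on the
choice of the deformations, and satisfy the Lax equations \eqref{lax}.
The string equation $\{z,2\im z\}=1$ holds inside the segment $p(\gamma)$.
\item[\rm(iii)] One has $\p_kF=V_k$. With
$D(z)=\sum_{k\geq1}k^{-1}z^{-k}\p_k$, the conformal map is
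$p(z)=z+D(z)\p_1F$, and $F$ satisfies the Hirota equation
\begin{equation}\label{hirota}
e^{-D(a)D(b)F}=1+\frac{D(a)-D(b)}{a-b}\,\p_1F .
\end{equation}
\end{itemize}
\end{theorem}

The proof in \cite{Z09} follows the scheme of \cite{MWZ,KMZ} and has
several separate stages. Local uniqueness is obtained from a Cauchy
integral over the doubled contour, whose corners are handled by means of
Smirnov and Hardy classes and the Keldysh--Lavrentiev theorem. The vector
fields $\p_k$ are built from the Green's function of $\EE$. The Lax
equations come from the symmetry of a triple product of Poisson kernels
in the Hadamard formula, and the tau-function requires a further
variational calculation. The recent treatment \cite{Z26}, which allows a
non-uniform charge density, also passes through the Green's function. It
regards functionals as functions of the moments and reaches the Lax
equations by way of the Hirota equation.

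We start instead from one observation: if the potential of a simple
layer on $\gamma$ equals $\im z^k$ inside $\BB$, then by the maximum
principle it equals $\im\bigl(z^k-B_k(p(z))\bigr)$ outside. The jump of
its gradient gives (i), uniqueness being the case $k=0$. Its integral
over $\BB$ and its expansion at infinity give (iii). Since we do not
double the domain, the corners stay on the boundary of $\HH$, where the
potential only has to be continuous. If the moments are taken as
independent variables, the Lax equations are then the equality of mixed
derivatives. To prove them at a single fat slit, as stated in (ii), we
add the first variation of $p(z)$. This is a classical limiting case of
the Hadamard formula; we prove it in the Appendix, corners included,
again by the maximum principle.

The theorem, the formula for the velocities and the electrostatic
picture are due to Zabrodin \cite{Z09}. That a simple layer is determined
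by its potential is classical. For closed curves, (i) goes back to
Krichever (see \cite{KMZ}) and Takhtajan \cite{Takh}. Writing the
generators $B_k$ as time derivatives of one function is a standard device
\cite{Kri,TT}, applied to conformal maps in \cite{WZ} through the Schwarz
function; in \cite{Z09} such a formula is derived after the Lax equations.
The passage from a L\"owner-type equation to the Lax equations in
Section 4 is modelled on the case of thin slits \cite{GT,TTZ}. Our
contribution is only the shorter proof.

\section{Fat slits, conformal maps and deformations}

\subsection{Conformal maps}

Let $\gamma$ be a simple arc which lies in $\HH$ apart from its endpoints
$x_-<0<x_+$. We assume that it is analytic except possibly at $x_\pm$,
that its tangent is H\"older continuous up to $x_\pm$, and that it is not
tangent to the real axis there. The {\it fat slit} $\BB$ is the compact
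set bounded by $\gamma$ and $[x_-,x_+]$. Its exterior $\EE$ has corners at
$x_\pm$ with openings $0<\alpha_\pm<\pi$ (in \cite{Z09},
$\alpha_\pm<\pi/2$). The unit normal $n$ to $\gamma$ points into $\EE$.

We use three standard facts about $p(z)$. By Carath\'eodory's theorem it
is a homeomorphism of the closures, taking $\gamma$ to a segment
$[p_-,p_+]$. By reflection it continues conformally across the open arc
and across the real rays; in particular, its Laurent coefficients at
infinity are real. Finally, at a corner of opening $\alpha_\pm$ between
Dini-smooth arcs, $z'(p)(p-p_\pm)^{1-\alpha_\pm/\pi}$ has a finite nonzero
limit as $p\to p_\pm$ in the closed half plane \cite[Theorem 3.9]{Pom}.
Hence $p'$ is continuous in the closure of $\EE$, with
\begin{equation}\label{corner}
p'(x_\pm)=0 .
\end{equation}
The same corner asymptotics is used in \cite{Z09}, and the H\"older
condition serves only to guarantee it.

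The polynomials $B_k$ are real, with $B_0=1$ and $B_1=p$. From their
definition, and from the relation $p'n=i|p'|$ on $\gamma$, we get
\begin{equation}\label{faber}
B_k(p(z))=z^k+O(1/z)\ \ \text{at infinity},\qquad
\p_n\im B_k(p(z))=B_k'(p(z))\,|p'(z)|\ \ \text{on }\gamma .
\end{equation}

\subsection{Deformations}

Let $\zeta(\sigma)$, $0\leq\sigma\leq1$, trace $\gamma$ with constant
speed. A {\it deformation} of $\BB$ is a family $\BB_t$ cut off by $C^1$
arcs $\zeta_t$ with real endpoints such that, as $t\to0$,
\[
\zeta_t\to\zeta\ \text{ in }C^1,\qquad
\zeta_t=\zeta+tw+o(t)\ \text{ uniformly in }\sigma .
\]
Its {\it normal velocity} is $v=\re(w\bar n)$. Every continuous function
$v$ on $\gamma$ with $v(x_\pm)=0$ occurs in this way. Indeed, take
$\zeta_t=\zeta+tw_t$, where $w_t$ are polynomials in $\sigma$ with double
zeros at $0$ and $1$, converging uniformly to $vn$ so slowly that
$t\max|w_t'|\to0$. For small $t$ these arcs bound fat slits with the same
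endpoints and angles as $\BB$.

The segments $[\zeta(\sigma),\zeta_t(\sigma)]$ sweep out the difference
between $\BB_t$ and $\BB$, counted with sign, and the Jacobian of this
sweeping is $tv|\zeta'|+o(t)$. So the symmetric difference has area
$O(t)$, and for integrable $f$ continuous near $\gamma$ we have the usual
formula
\begin{equation}\label{transport}
\frac{d}{dt}\Big|_{t=0}\int_{\BB_t}f\,d^2z=\int_\gamma fv\,|dz| .
\end{equation}
In particular,
\begin{equation}\label{dots}
\dot T_j=-\frac{2}{\pi j}\int_\gamma\im(z^{-j})\,v\,|dz|,\qquad
\dot V_j=\frac2\pi\int_\gamma\im(z^{j})\,v\,|dz| .
\end{equation}

\section{Harmonic moments as local coordinates}

\subsection{The potential of a deformation}

To a deformation we attach the potential of the charge $v|dz|$ on
$\gamma$, the real axis being grounded:
\[
U(z)=\frac1\pi\int_\gamma g(z,\zeta)\,v(\zeta)\,|d\zeta| .
\]
It is continuous in the closed half plane, because $v$ is bounded and the
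part of $\gamma$ in any disk of radius $r$ has length $O(r)$. It vanishes
on the real axis and at infinity, and $\Delta U=-2v|dz|$ in $\HH$ in the
sense of distributions. The kernel $g$ is symmetric and equals
$-2\sum_{j\geq1}j^{-1}\im z^j\,\im\zeta^{-j}$ for $|z|<|\zeta|$. Therefore,
by \eqref{dots},
\begin{equation}\label{expand}
U(z)=\sum_{j\geq1}\dot T_j\im z^j\ \ \text{near }0,\qquad
U(z)=-\sum_{j\geq1}\frac{\dot V_j}{j}\im z^{-j}\ \ \text{near }\infty .
\end{equation}

We compare $U$ with the functions
\[
W_k(z)=\begin{cases}
\im z^k, & z\in\BB,\\[2pt]
\im\bigl(z^k-B_k(p(z))\bigr), & z\in\EE,
\end{cases}\qquad k=0,1,2,\ldots
\]
Since $B_k(p(z))$ is real on $\p\EE$, each $W_k$ is also continuous in the
closed half plane and vanishes on the real axis. By \eqref{faber}, it
vanishes at infinity, and $\Delta W_k$ in $\HH$ is the measure
$-B_k'(p)|p'|\,|dz|$ on $\gamma$.

\begin{proposition}
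For any deformation and any $k\geq0$ the following are equivalent:
\[
{\rm(a)}\ \ \dot T_j=\delta_{jk}\ \text{ for all }j\geq1;\qquad
{\rm(b)}\ \ U=W_k;\qquad
{\rm(c)}\ \ v=\tfrac12B_k'(p)\,|p'| .
\]
\end{proposition}

\begin{proof}
The function $U-W_k$ is continuous, harmonic off $\gamma$, and zero on the
real axis and at infinity. If (a) holds, it vanishes near $0$ by
\eqref{expand}, hence in the connected interior of $\BB$, hence on
$\gamma$. The maximum principle in $\EE$ gives (b). If (c) holds, then
$\Delta(U-W_k)=0$ in $\HH$, and the maximum principle in $\HH$ gives (b).
Conversely, (b) implies (a) by expansion at $0$, and (c) by taking the
Laplacian.
\end{proof}

\subsection{Uniqueness and the coordinate vector fields}

The case $k=0$ of the Proposition says that a deformation with stationary
moments has $v=0$. If this happens for all $t$ in an interval, then by
\eqref{transport} the integral of every continuous function over $\BB_t$
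is constant, so $\BB_t$ does not move. For $k\geq1$ the velocity in (c) is
continuous and vanishes at $x_\pm$ by \eqref{corner}, so it is the
velocity of a deformation. This proves part (i) of the Theorem.

Expanding (b) at infinity and using \eqref{expand}, we also obtain
\begin{equation}\label{key}
B_k(p(z))=z^k+\sum_{l\geq1}\frac{z^{-l}}{l}\,\p_kV_l .
\end{equation}

\section{The dispersionless KP hierarchy}

\subsection{Lax equations}

Square brackets will indicate differentiation at fixed $z$. The chain
rule gives $\p_k[p(z)]=-\p_kz(p)/z'(p)$, and so
\[
\p_kz-\{B_k,z\}=z'(p)\Bigl(\p_1[B_k(p(z))]-\p_k[p(z)]\Bigr).
\]
Thus the Lax equations are the case $j=1$ of the Zakharov--Shabat equations
\begin{equation}\label{zs}
\p_j[B_k(p(z))]=\p_k[B_j(p(z))],\qquad j,k\geq1 .
\end{equation}
In view of \eqref{key}, these say that $\p_j\p_kV_l=\p_k\p_jV_l$. So for a
family of fat slits smoothly parameterized by some of the moments, the
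others being fixed, the proof is already complete.

The Theorem does not presuppose such a family. To verify \eqref{zs} at a
single fat slit we use the first variation of the map $p_t$ belonging to
$\BB_t$, which is derived in the Appendix.

\begin{lemma}
For any deformation with $v(x_\pm)=0$ the quotient $(p_t-p)/t$ converges,
locally uniformly in $\EE$ and uniformly near infinity, to $-H(p(z))$, where
\[
H(p)=\frac1\pi\int_{p_-}^{p_+}\frac{\rho(q)\,dq}{q-p},\qquad
\rho(p(z))=v(z)\,|p'(z)|\ \text{ for }z\in\gamma .
\]
\end{lemma}

It follows that $z(p)$ and the coefficients of all the series involved are
differentiable too, with derivatives depending on $v$ only. For the
velocities (c) the Lemma reads
\begin{equation}\label{loewner}
\p_k[p(z)]=\int_{p_-}^{p_+}\frac{B_k'(q)\,d\mu(q)}{p(z)-q},\qquad
d\mu(q)=\frac{dq}{2\pi|z'(q)|^2},
\end{equation}
with the same measure $\mu$ for all $k$. The difference of the two sides
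of \eqref{zs} is therefore
\[
(\p_jB_k)(p)-(\p_kB_j)(p)+
\int_{p_-}^{p_+}\frac{B_k'(p)B_j'(q)-B_j'(p)B_k'(q)}{p-q}\,d\mu(q),
\qquad p=p(z).
\]
This is a polynomial in $p$, since the numerator vanishes at $p=q$. But
both sides of \eqref{zs} are $O(1/z)$ by \eqref{faber}, so the polynomial
is zero. This proves \eqref{zs} and the Lax equations.

\subsection{The string equation}

In terms of the inverse map, \eqref{loewner} becomes
\[
\p_kz(p)=z'(p)\int_{p_-}^{p_+}\frac{B_k'(q)\,d\mu(q)}{q-p}.
\]
The density of $\mu$ is analytic in $(p_-,p_+)$, so $\p_kz$ has boundary
values on this interval from above; derivatives on the interval are
understood as these boundary values. For $k=1$ we get
$\im(\p_1z/z')=1/(2|z'|^2)$ there. Writing $z(p+i0)=x+iy$, we find
\[
\{z,2y\}=2\im\bigl(\overline{z'}\,\p_1z\bigr)=1,
\]
which completes part (ii). Since the $B_k$ are real, the imaginary part of
\eqref{lax} gives $\p_ky=\{B_k,y\}$. These two relations identify $2y$ as
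the Orlov--Shulman function.

\section{The tau-function and the Hirota equation}

Put $\Psi_t(z)=\int_{\BB_t}g(z,\zeta)\,d^2\zeta$. By the symmetry of $g$,
\[
\pi^2\bigl(F(\BB_t)-F(\BB)\bigr)=
\Bigl(\int_{\BB_t}-\int_{\BB}\Bigr)(\Psi_t+\Psi_0)\,d^2z .
\]
The integration is over a set of area $O(t)$, on which $\Psi_t-\Psi_0$
tends to zero uniformly. So \eqref{transport} and Fubini's theorem give
\[
\dot F=\frac2{\pi^2}\int_\gamma\Psi_0\,v\,|dz|=\frac2\pi\int_{\BB}U\,d^2z .
\]
For the deformation $\p_k$ we have $U=\im z^k$ in $\BB$, and hence
$\p_kF=V_k$. Now \eqref{key} reads
\begin{equation}\label{keyF}
B_k(p(z))=z^k+\p_kD(z)F .
\end{equation}

It remains to sum these relations. Integration over large contours gives
\[
\frac1{2\pi i}\oint\frac{a^kp'(a)\,da}{p(a)-q}
=\frac1{2\pi i}\oint\frac{z^k(p)\,dp}{p-q}=B_k(q),
\]
that is, $p'(a)/(p(a)-q)=\sum_{k\geq0}B_k(q)a^{-k-1}$. Integrating in $a$,
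we obtain Faber's classical expansion
$\log\bigl((p(a)-q)/a\bigr)=-\sum_{k\geq1}k^{-1}a^{-k}B_k(q)$. Set $q=p(b)$
and insert \eqref{keyF}. The result is
\[
\log\frac{p(a)-p(b)}{a-b}=-D(a)D(b)F .
\]
This holds first for $|a|\gg|b|\gg1$, and then for all large $a,b$, since
the left side is holomorphic at $(\infty,\infty)$. The left side is also
symmetric, so $\p_j\p_kF=\p_k\p_jF$, and \eqref{keyF} with $k=1$ gives
$p(z)=z+D(z)\p_1F$. Substituting this in the last display and
exponentiating, we arrive at \eqref{hirota}. The Theorem is proved.

\section{Concluding remarks}

As in \cite{Z09}, the moments are coordinates in the infinitesimal sense
of part (i). We do not assert that the vector fields $\p_k$ can be
integrated for a finite time. In particular, our argument covers
non-acute corners at the level of the Lax equations, but it does not
settle the question, raised in \cite{Z09}, of how such corners move.

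The proof extends to a non-uniform charge, as considered in \cite{Z26}.
Replace $d^2z$ in \eqref{T} and \eqref{VF} by $m(z)\,d^2z$, where $m$ is
continuous and positive in the closed half plane and the moments
converge. Then $v$ is replaced by $mv$ in \eqref{dots}, in $U$ and in the
Proposition, and $d\mu$ is divided by $m(z(q))$. The derivations of the
Lax and Hirota equations are otherwise unchanged.

\section*{Appendix: the first variation of the conformal map}

Here we prove the Lemma. The idea is the usual one behind the Hadamard
formula (see, e.g., \cite{KMZ}): evaluate the old harmonic function on the
new boundary. A small dilation takes care of the corners.

Reversing $t$ if necessary, we let $t\to+0$. Fix $\eps>0$. The function
$\im H$ is the Poisson integral of $\rho$, which is continuous when
extended by zero to the real line. By uniform continuity there is
$\delta>0$ such that $h(z)=\im H(p(z)+i\delta)$ differs from $\im H(p(z))$
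by at most $\eps$ in $\EE$. Put $c=1+\eps t$ and consider
\[
u_t(z)=c\im p_t(z)-\im p(cz)+t\,h(cz),\qquad z\in\EE_t=\HH\setminus\BB_t .
\]

Let us check that $u_t$ is well defined. The dilated family $c\BB_t$ is a
deformation with velocity $w+\eps\zeta$, and the segments
$[\zeta(\sigma),c\zeta_t(\sigma)]$ cover $c\EE_t\setminus\EE$. At the
endpoints $w$ is both real and tangent to $\gamma$, so it is zero. Near
$x_\pm$ the velocity is thus close to $\eps x_\pm$, which is transversal
to $\gamma$ and directed away from $\BB$. Hence, for $\sigma$ in fixed
neighborhoods of $0$ and $1$ and for small $t$, the segments lie in the
closure of $\EE$. The other segments have length $O(t)$ and start on a
compact part of the open arc, across which $p$ and $h$ continue. So for
small $t$ the function $u_t$ is harmonic in $\EE_t$ and continuous in its
closure.

At infinity $u_t\to0$. On the real rays the first two terms vanish, so
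$|u_t|\leq\eps t$. At a point $z=\zeta_t(\sigma)$ we have $\im p_t(z)=0$.
The gradient of $\im p$ equals $|p'|n$ on $\gamma$ and is continuous up to
the corners. Integrating it along our segments, we get, uniformly in
$\sigma$,
\[
\im p(cz)=t\,|p'(\zeta)|\bigl(v+\eps\re(\zeta\bar n)\bigr)+o(t),
\qquad\text{while}\qquad
\bigl|h(cz)-v\,|p'(\zeta)|\bigr|\leq\eps+o(1).
\]
Thus $|u_t|\leq C\eps t+o(t)$ on $\p\EE_t$, with $C$ independent of $\eps$.
By the maximum principle the same bound holds in $\EE_t$.

On a compact subset $K$ of the closure of $\EE$ disjoint from $\gamma$ we
have $\im p(cz)=c\im p(z)+O(\eps t)$ and $h(cz)=h(z)+o(1)$. Hence the
functions $f_t=(p_t-p)/t+H(p)$ satisfy
\[
\limsup_{t\to+0}\,\max_K|\im f_t|\leq C_K\,\eps .
\]
Since $\eps$ is arbitrary, $\im f_t\to0$ uniformly on $K$. Extended by
reflection in the real axis, the $f_t$ are holomorphic at infinity and
vanish there. So the convergence of their imaginary parts implies that
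$f_t\to0$ uniformly near infinity and locally uniformly in $\EE$. \qed

\begin{thebibliography}{99}

\bibitem{GT} J.~Gibbons and S.~Tsarev, {\it Reductions of the Benney
equations}, Phys. Lett. A {\bf 211} (1996) 19--24; {\it Conformal maps and
reductions of the Benney equations}, Phys. Lett. A {\bf 258} (1999) 263--271.

\bibitem{WZ} P.~Wiegmann and A.~Zabrodin, {\it Conformal maps and
integrable hierarchies}, Commun. Math. Phys. {\bf 213} (2000) 523--538,
arXiv:hep-th/9909147.

\bibitem{Z09} A.~Zabrodin, {\it Growth of fat slits and dispersionless KP
hierarchy}, J. Phys. A {\bf 42} (2009) 085206, arXiv:0811.4054.

\bibitem{MWZ} A.~Marshakov, P.~Wiegmann and A.~Zabrodin, {\it Integrable
structure of the Dirichlet boundary problem in two dimensions}, Commun.
Math. Phys. {\bf 227} (2002) 131--153, arXiv:hep-th/0109048.

\bibitem{KMZ} I.~Krichever, A.~Marshakov and A.~Zabrodin, {\it Integrable
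structure of the Dirichlet boundary problem in multiply-connected domains},
Commun. Math. Phys. {\bf 259} (2005) 1--44, arXiv:hep-th/0309010.

\bibitem{Z26} A.~Zabrodin, {\it Integrable hierarchies of BKP type,
conformal maps and inverse problem of potential theory}, arXiv:2612.45472.

\bibitem{Takh} L.~Takhtajan, {\it Free bosons and tau-functions for compact
Riemann surfaces and closed smooth Jordan curves. Current correlation
functions}, Lett. Math. Phys. {\bf 56} (2001) 181--228, arXiv:math/0102164.

\bibitem{Kri} I.~Krichever, {\it The $\tau$-function of the universal
Whitham hierarchy, matrix models and topological field theories}, Comm.
Pure Appl. Math. {\bf 47} (1994) 437--475.

\bibitem{TT} K.~Takasaki and T.~Takebe, {\it Integrable hierarchies and
dispersionless limit}, Rev. Math. Phys. {\bf 7} (1995) 743--808.

\bibitem{TTZ} T.~Takebe, L.-P.~Teo and A.~Zabrodin, {\it L\"owner equations
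and dispersionless hierarchies}, J. Phys. A {\bf 39} (2006) 11479--11501,
arXiv:math/0605161.

\bibitem{Pom} Ch.~Pommerenke, {\it Boundary Behaviour of Conformal Maps},
Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
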